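\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The threshold bias of the diameter game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the diameter game, Maker and Breaker alternately claim $1$ and $b$ edges of $K_n$, and Maker wants a spanning subgraph of diameter at most $d$. The threshold bias was known up to a factor depending on $d$. We determine it asymptotically for every even $d=2k\ge4$: it equals $(1+o(1))2^{1/k}n^{1-1/k}$. For odd $d=2k-1\ge3$ we locate it within a factor $4^{1/k}+o(1)$. We also obtain its asymptotic value whenever $d\to\infty$ with $d\le\log n/(3\log\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the distances in a graph that is built against an adversary. We ask how fast the adversary has to remove edges in order to keep some two vertices far apart. The order of magnitude of the answer was found recently, and our subject is the leading constant.

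The \emph{diameter game} with parameter $d$ and \emph{bias} $b$ is played on the edges of the complete graph on $V=\{1,\dots,n\}$. In each round Maker claims one free edge, and then Breaker claims $b$ free edges, or all that remain. When every edge is claimed, Maker wins if her graph has diameter at most $d$. A larger bias never harms Breaker, so the game is described by its \emph{threshold bias} $b_d(n)$, the least $b$ for which Breaker has a winning strategy.

For $d=2$ and $n\ge4$ Breaker wins already with $b=1$, see \cite{BMP}. We take $n$ large and assume that
\[
3\le d\le \frac{\log n}{3\log\log n}.
\]
The error terms in both theorems below are uniform over this range. Set
\[
k:=\lceil d/2\rceil
\qquad\text{and}\qquad
\gamma:=\begin{cases}2,& d\text{ even},\\ 1,& d\text{ odd}.\end{cases}
\]
We begin with Breaker's side.

\begin{theorem}\label{thm:upper}
We have $b_d(n)\le(1+o(1))\,\gamma^{1/k}n^{1-1/k}$.
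\end{theorem}

Breaker achieves this by defending a single pair of vertices, which he chooses in the first round. The main theorem shows that, for even or unbounded $d$, nothing is gained asymptotically by any other strategy.

\begin{theorem}\label{thm:main}
The threshold bias of the diameter game behaves as follows.
\begin{enumerate}[(i)]
\item If $d$ is even, then
\[ b_d(n)=(1+o(1))\,2^{1/k}n^{1-1/k}. \]
\item If $d$ is odd, then
\[ (1-o(1))\,4^{-1/k}n^{1-1/k}\le b_d(n)\le(1+o(1))\,n^{1-1/k}. \]
\item If $d\to\infty$, then
\[ b_d(n)=(1+o(1))\,n^{1-1/k}. \]
\end{enumerate}
\end{theorem}

For example, $b_4(n)=(1+o(1))\sqrt{2n}$. We do not determine the leading constant when $d$ is odd and bounded. For $d=3$ our bounds are asymptotically $\sqrt n/2$ and $\sqrt n$.

\subsection{Background and history}
Biased games on $K_n$ go back to Chv\'atal and Erd\H{o}s \cite{CE}, who found the order $n/\log n$ of the threshold for connectivity. The leading constant was obtained three decades later by Gebauer and Szab\'o \cite{GS}, and Krivelevich \cite{Kri} did the same for Hamiltonicity. Constants have been harder to find when the threshold is a fractional power of $n$. Bednarska and {\L}uczak \cite{BL} determined the order for the game of building a fixed graph. Already for the triangle, the lower bound of \cite{CE} and the upper bound of Glazik and Srivastav \cite{GlS} have different constants, $\sqrt2$ and $\sqrt{8/3}$. The book \cite{HKSS} surveys the area.

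The diameter game was introduced by Balogh, Martin and Pluh\'ar \cite{BMP}. For fixed $d\ge3$ they proved
\[
\frac1{2d}\Big(\frac n{\log n}\Big)^{1-1/k}\le b_d(n)\le C_d\,n^{1-1/(d-1)},
\]
and they conjectured that the upper bound is close to the truth. Barkey, Borchardt, Clemens, Maksimovi\'c, Mikala\v{c}ki and Stojakovi\'c \cite{BBC} disproved this for $d\ge4$. They showed that $c_1n^{1-1/k}\le b_d(n)\le c_2n^{1-1/k}$ for some positive constants $c_1,c_2$ depending on $d$. To our knowledge these were the best bounds, and the leading constant was not known for any fixed $d\ge3$.

Our strategy for Breaker refines the one in \cite{BBC}. From there we take the idea of sealing two balls level by level while cutting them off from all vertices that Maker has touched. What we add is the treatment of the last level, which decides the constant. On Maker's side, Lemma~\ref{lem:potential} is a standard multiplicative weights estimate \cite{AHK}, in the tradition of the potentials of Erd\H{o}s and Selfridge \cite{ES} and Beck \cite{Beck}. Potentials for winning sets that appear during play were used in \cite{BMP,ABK,BBC}, and Lemma~\ref{lem:schedule} is a variant of the box games of \cite{CE,GS,FKN}. Obtaining expansion from random edges at endangered vertices is an idea from \cite{Kri}. The main new step is in Section~\ref{sec:even}, where we show that the edges Breaker spends on blocking short paths cannot also serve to stop the growth of balls.

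\subsection{Structure of the paper}
Section~\ref{sec:frame} fixes the notation and describes the tools shared by Maker's two strategies. Section~\ref{sec:breaker} contains the proof of Theorem~\ref{thm:upper}. Section~\ref{sec:odd} gives Maker's strategy for odd $d$. Section~\ref{sec:even} gives her strategy for even $d$ and ends with the proof of Theorem~\ref{thm:main}.

\section{Framework}\label{sec:frame}

Fix an integer $g\ge100$ and put
\[
\eps:=1/g,\qquad \ell:=g\lceil\log^2n\rceil,\qquad L:=g\ell,\qquad \kappa:=\log^4n,\qquad D:=n/b.
\]
Implicit constants may depend on $\eps$. All biases that we consider lie between $n^{1-1/k}/3$ and $2n^{1-1/k}$. Hence $b\ge\sqrt n/3$ and $D\ge\log^5n$, so that $Lb$ and $\kappa b$ are $o(n)$.

Distances refer to Maker's current graph, and $B_r(u)$ is the ball of radius $r$ around $u$, with $B_{-1}(u)=\emptyset$. In contrast, the \emph{degree} $\deg(x)$ counts the edges at $x$ claimed by \emph{either} player. A pair $\{u,v\}$ is \emph{bad} if $\dist(u,v)>d$ at the end of the game.

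Maker's strategies are randomized. We fix an arbitrary strategy of Breaker and show that \emph{with high probability}, meaning with probability $1-o(1)$, there is no bad pair. Then Breaker has no winning strategy, and so $b<b_d(n)$.

\begin{lemma}\label{lem:potential}
Let $I$ be a finite set, let $\pi_i>0$ satisfy $\sum_{i\in I}\pi_i\le1$, and let $\beta_t(i),\mu_t(i)\in[0,M]$. Put $\lambda=\eps/(5M)$ and
\[
W_t(i)=\pi_i\exp\Big(\lambda\sum_{s<t}\big(\beta_s(i)-(1+\eps)\mu_s(i)\big)\Big).
\]
Suppose that
\begin{equation}\label{eq:greedy}
\sum_{i}W_t(i)\beta_t(i)\le\sum_iW_t(i)\mu_t(i)
\end{equation}
for all $t\le T$. Then every $i\in I$ satisfies
\[
\sum_{t\le T}\beta_t(i)\le(1+\eps)\sum_{t\le T}\mu_t(i)+\lambda^{-1}\log(1/\pi_i).
\]
\end{lemma}

\begin{proof}
The number $x=\lambda(\beta_t(i)-(1+\eps)\mu_t(i))$ satisfies $|x|\le1$ and $x^2\le\lambda^2M(\beta_t(i)+4\mu_t(i))$. From $e^x\le1+x+x^2$ and \eqref{eq:greedy} we get
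\[
\sum_iW_{t+1}(i)-\sum_iW_t(i)\le(-\lambda\eps+5\lambda^2M)\sum_iW_t(i)\mu_t(i)=0.
\]
Thus $W_{T+1}(i)\le1$, which is the assertion.
\end{proof}

A free edge is a \emph{shortcut} for $\{u,v\}$ if Maker's graph together with this edge contains a path of length at most $d$ from $u$ to $v$. Every $(g+1)$-th move of Maker, up to the end of the game, is \emph{reserved} for the strategy of the next lemma. Her other moves are \emph{ordinary}.

\begin{lemma}\label{lem:shortcuts}
Whatever the ordinary moves are, Maker can play the reserved moves so that every bad pair has $O(b\log n)$ shortcuts at every moment.
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs, $\pi_i=n^{-2}$ and $M=(g+1)(b+1)$. Let $\beta_t(i)$ count the edges that are shortcuts for $i$ just before the $t$-th reserved move and are claimed before the next reserved move, or before the game ends. Let $\mu_t(i)=M$ if the $t$-th reserved move takes a shortcut for $i$, and $\mu_t(i)=0$ otherwise. In that move Maker takes a free edge that maximizes the sum of $W_t(i)$ over the pairs for which it is a shortcut. This gives \eqref{eq:greedy}.

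For a bad pair all $\mu_t(i)$ vanish, so $\sum_t\beta_t(i)=O(b\log n)$. A shortcut remains one until it is claimed, and every edge is eventually claimed. Hence all but at most $M$ of the shortcuts present at a given moment are counted by some $\beta_t(i)$.
\end{proof}

The ordinary moves are grouped into consecutive \emph{cycles}, each made of a group of $L$ moves followed by a group of $\ell$ moves. The duration of a group includes the reserved move after each $g$ of its moves, and all replies of Breaker. During a group of $m$ moves at most $(1+\eps)m(b+1)\le(1+2\eps)mb$ edges are claimed. During a cycle at most $(1+4\eps)Lb$ edges are claimed.

A vertex is \emph{open} in a cycle if its degree at the start of the cycle is less than $(1-2\eps)n$, and \emph{closed} otherwise. At the start of cycle $t$ Maker \emph{selects} an open vertex $y_t$, if there is one.

\begin{lemma}\label{lem:schedule}
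Suppose that during cycle $t$ the vertices receive nonnegative charges with total $c_t\le4Lb$. Maker can select so that the following holds. If $y$ is open throughout an interval $J$ of cycles, then the charge that $y$ receives during $J$ is at most
\[
(1+\eps)\sum_{t\in J:\ y_t=y}c_t+\kappa b.
\]
\end{lemma}

\begin{proof}
Take $I=V\times\{1,\dots,n^2\}$, $\pi_i=n^{-3}$ and $M=4Lb$. If $t\ge s$ and $y$ is open in cycle $t$, let $\beta_t(y,s)$ be the charge of $y$ in that cycle, and let $\mu_t(y,s)=c_t\mathbf 1_{y_t=y}$. Otherwise let both be zero. Maker selects an open vertex maximizing $\sum_{s\le t}W_t(y,s)$. Then \eqref{eq:greedy} holds whatever the charges turn out to be. Apply Lemma~\ref{lem:potential} to the index $(y,\min J)$ with $T=\max J$. The error term is $O(Lb\log n)\le\kappa b$.
\end{proof}

A \emph{block} of length $m\in\{\ell,L\}$ is the following way to play a group of $m$ moves. At its start Maker has a \emph{center} $y$ and a \emph{target set} $Y$ of at least $\eps n$ vertices, all joined to $y$ by free edges. In each move she claims $yx$, where $x$ is uniform among the vertices of $Y$ for which this edge is still free. We regard it as an \emph{arc} with tail $y$ and head $x$.

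Only $o(n)$ edges are claimed during a block. Given the past, each head therefore takes any given value with probability at most $2/(\eps n)$, and its law is within $o(1)$ of the uniform law on $Y$ in total variation. Let $f:V\to[0,1]$ be determined at the start of the block. By the Azuma--Hoeffding inequality, the heads $x_1,\dots,x_m$ satisfy
\begin{equation}\label{eq:sample}
\frac1m\sum_{j=1}^mf(x_j)\ge\frac1{|Y|}\sum_{x\in Y}f(x)-\frac\eps2
\end{equation}
with probability $1-\exp(-\Omega(\log^2n))$. We use \eqref{eq:sample} for only polynomially many functions in each block, so with high probability it holds in all these instances.

\begin{lemma}\label{lem:block}
Let $\{u,v\}$ be bad. Suppose that at the start of a block of length $m$ the center lies in $B_i(v)$ and $Z\subset B_{d-2-i}(u)$. Let $\varphi(x)$ be the number of free edges from $x$ to $Z$ at that moment. Then at least $\sum_j\varphi(x_j)-\eps mb$ edges between the heads and $Z$ are claimed during the block. In particular,
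\[
\sum_{j=1}^m\varphi(x_j)\le(1+3\eps)mb.
\]
\end{lemma}

\begin{proof}
The sum counts the initially free edges between the heads and $Z$, at most $m^2$ of them twice. Those that are still free at the end of the block are shortcuts for $\{u,v\}$. Now use Lemma~\ref{lem:shortcuts} and $m^2+O(b\log n)\le\eps mb$.
\end{proof}

\section{Separating two vertices}\label{sec:breaker}

The proof of Theorem~\ref{thm:upper} takes two lemmas. The first describes an invariant and the second shows that Breaker can afford to keep it. In this section let
\[
a:=\big\lceil(1+\eps)\gamma^{1/k}n^{1-1/k}\big\rceil,\qquad b:=\lceil(1+\eps)a\rceil,\qquad E:=(1+\eps)n/a.
\]
Then $E\to\infty$ and $\gamma E^{k-1}\le a/(1+\eps)$. Consequently
\begin{equation}\label{eq:E}
E^{k-2}=o(a)\qquad\text{and}\qquad\gamma E^{k-2}n\le a^2/(1+\eps)^2.
\end{equation}

After Maker's first move Breaker chooses two vertices $u,v$ outside her edge. The \emph{touched} vertices are $u$, $v$ and the endpoints of Maker's edges. Put $\rho=d-k\in\{k-1,k\}$ and
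\[
C=B_{k-2}(u)\cup B_{k-2}(v),\qquad p=|B_\rho(u)|,\qquad q=|B_\rho(v)|.
\]
A position is \emph{safe} if $\dist(u,v)>d$ and
\begin{enumerate}[(S1)]
\item no free edge joins $C$ to a touched vertex;
\item no free edge joins $B_{k-1}(u)$ to $B_\rho(v)$, or $B_\rho(u)$ to $B_{k-1}(v)$.
\end{enumerate}

\begin{lemma}\label{lem:safe}
After a move of Maker in a safe position, $\dist(u,v)>d$ still holds and $p+q$ has grown by at most one. If $p+q$ is unchanged, then \textup{(S2)} still holds. If $p$ has grown, then Breaker can restore \textup{(S2)} with at most $q$ edges, and with at most $|B_{k-1}(v)|$ edges if $B_{k-1}(u)$ is unchanged. The symmetric statement holds if $q$ has grown.
\end{lemma}

\begin{proof}
A shortcut joins $B_i(u)$ to $B_j(v)$ for some $i,j$ with $i+j\le d-1$. If $\min(i,j)\le k-2$, it is excluded by (S1). Otherwise $\min(i,j)=k-1$ and $\max(i,j)\le\rho$, so it is excluded by (S2). Hence the distance stays above $d$.

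Let Maker's edge be $xy$, where $\dist(u,x)\le\dist(u,y)$ before the move. If $x\in B_{k-2}(u)$, then $y$ was untouched by (S1), and no other vertex changes its distance from $u$. If $x\notin B_{k-2}(u)$, then $B_{k-1}(u)$ is unchanged and $B_k(u)$ gains at most the vertex $y$. In both cases $B_\rho(u)$ gains at most one vertex, and a vertex that is new to $B_{k-1}(u)$ is also new to $B_\rho(u)$. The same applies to $v$.

A ball that grows contains both $x$ and $y$ afterwards. The balls $B_\rho(u)$ and $B_\rho(v)$ remain disjoint because $2\rho\le d$, so at most one of them grows. All edges that violate (S2) are incident with the new vertex, and the bounds follow.
\end{proof}

\begin{lemma}\label{lem:breaker}
With bias $b$, Breaker can make the position safe in every round.
\end{lemma}

\begin{proof}
In the first round he claims the free edges among the four touched vertices. Then he plays in three stages. Any surplus edges are claimed arbitrarily.

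\emph{Stage I} consists of steps $j=0,\dots,k-3$, and is empty if $k=2$. In each round of step $j$ Breaker restores safety and claims $a$ free edges meeting $B_j(u)\cup B_j(v)$, until none are left. After step $j$ the two balls of radius $j+1$ can no longer change.

We claim that at most $2E^j$ rounds precede step $j$, and that the two balls of radius $j$ have at most $2E^j$ vertices in total. This is true for $j=0$. If it is true for $j$, then the number of rounds up to the end of step $j$ is at most
\[
2E^j+2E^jn/a+1\le2E^{j+1}-2.
\]
By Lemma~\ref{lem:safe} each round adds at most one vertex to the balls, so the claim holds for $j+1$.

In particular, $O(E^{k-2})$ vertices are touched by the end of the stage. Every edge needed to restore safety joins an endpoint of Maker's last edge to a touched vertex, so $\eps a$ edges per round suffice by \eqref{eq:E}. At the end of the stage $p,q=o(a)$, and $C$ is a fixed set of size at most $2E^{k-2}$. From now on (S1) costs at most $2|C|\le\eps a$ edges per round, which leaves $a$ edges for other purposes.

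\emph{Stage II.} Assume by symmetry that $|B_{k-2}(u)|\le|B_{k-2}(v)|$. Let $C'=C$ if $d$ is even and $C'=B_{k-2}(u)$ if $d$ is odd. Let $F$ be the number of free edges meeting $C'$, so that $F\le\gamma E^{k-2}n$. Breaker uses his $a$ edges first to restore (S2) and then to decrease $F$, until $F=0$. Consider
\[
\Psi=(a-p)(a-q)-F,
\]
which is initially positive by \eqref{eq:E}.

Suppose that a round starts with $F>0$, $\Psi>0$ and $p,q<a$. If Maker increases $p$, the product falls by $a-q$. Breaker spends at most $q$ edges on (S2), so he either reaches $F=0$ or decreases $F$ by at least $a-q$. The case of $q$ is symmetric, and if neither grows he simply decreases $F$. After the round we have $p,q\le a$. If $F$ is still positive, then so is $\Psi$, and hence $p,q<a$. The stage therefore ends in a safe position with $F=0$ and $p,q\le a$.

\emph{Stage III.} If $d$ is even, then $B_{k-1}(u)$ and $B_{k-1}(v)$ are now fixed and have at most $a$ vertices each. If $d$ is odd, then $B_\rho(u)=B_{k-1}(u)$ is fixed and $p\le a$. In both cases Lemma~\ref{lem:safe} shows that $a$ edges per round maintain (S2) for the rest of the game.
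\end{proof}

The final position is safe, so Breaker wins and $b_d(n)\le\lceil(1+\eps)a\rceil$. Since $\eps$ can be arbitrarily small, Theorem~\ref{thm:upper} follows.

\section{Growth of balls}\label{sec:odd}

In this section $d=2k-1$ and $b=\lfloor(1-15\eps)4^{-1/k}n^{1-1/k}\rfloor$, so that
\begin{equation}\label{eq:odd}
\big((1-15\eps)D\big)^{k-1}\ge4b.
\end{equation}
All estimates are uniform in $k$.

Every claimed edge gives charge $1$ to each of its endpoints, and Maker selects $y_t$ by Lemma~\ref{lem:schedule}. Cycle $t$ consists of $L$ \emph{expansion moves}, specified in the next lemma, followed by a block of length $\ell$ with center $y_t$. The target set consists of all vertices joined to $y_t$ by a free edge. If no vertex is open, the block is replaced by arbitrary moves.

For $S\subset V$, let $N[S]$ be the set of vertices at distance at most one from $S$. Let $\partial(S)$ be the number of claimed edges between $S$ and $V\setminus N[S]$.

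\begin{lemma}\label{lem:expand}
Maker can play the expansion moves so that, at every moment and for every $S\subset V$,
\[
|N[S]|\ge(1-6\eps)\,\partial(S)/b-\kappa|S|.
\]
\end{lemma}

\begin{proof}
Let $I$ be the family of nonempty sets $S$, with $\pi_S=(2n)^{-|S|}$ and $M=2Lb$. A free edge is \emph{useful} for $S$ if it joins $S$ to $V\setminus N[S]$. Let $\beta_t(S)$ count the edges claimed in cycle $t$ that were useful for $S$ just before being claimed. Let $\mu_t(S)$ be $(1+4\eps)b$ times the number of expansion moves among them.

During cycle $t$, the weight of a free edge is the sum of $W_t(S)$ over the sets for which it is currently useful. Weights do not increase within a cycle. In each expansion move Maker takes an edge of maximum weight. Let $h_1\ge\dots\ge h_L$ be the weights that she obtains. Let $n_j$ be the number of edges claimed from the $j$-th expansion move, inclusive, until the next one or the end of the cycle. Each of these edges has weight at most $h_j$. Moreover $n_1+\dots+n_j\le(1+4\eps)bj$ for every $j\le L$. Summation by parts gives $\sum_jn_jh_j\le(1+4\eps)b\sum_jh_j$, which implies \eqref{eq:greedy}.

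Each expansion move that is useful for $S$ adds a vertex to $N[S]$. Each edge counted by $\partial(S)$ was useful for $S$ when it was claimed, and at most $2Lb$ of them belong to the current cycle. Lemma~\ref{lem:potential}, applied to the completed cycles, yields
\[
\partial(S)\le(1+\eps)(1+4\eps)b\,|N[S]|+O(Lb|S|\log n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:oddblock}
With high probability the following holds for every bad pair $\{u,v\}$ and every block, with center $y$ and target set $Y$. If $|B_{k-1}(u)|\ge2b$ and $y\in B_{k-2}(v)$ at the start of the block, then at that moment
\[
|Y|\le(1/2+3\eps)n\qquad\text{and}\qquad y\notin B_{k-3}(v).
\]
\end{lemma}

\begin{proof}
All sets are taken at the start of the block. Let $\varphi_{u,r}(x)$ be the number of free edges from $x$ to $B_r(u)$. Assume \eqref{eq:sample} for the functions $\min(1,\varphi_{u,r}/(2b))$ with $u\in V$ and $r\le d$. If $y\in B_i(v)$ and $r=d-2-i$, then
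\begin{equation}\label{eq:two}
\frac1{|Y|}\sum_{x\in Y}\min(2b,\varphi_{u,r}(x))\le(1+4\eps)b
\quad\text{and}\quad
|Y\cap B_{r+1}(u)|=o(n).
\end{equation}
The first bound follows from Lemma~\ref{lem:block}. The second follows from Lemma~\ref{lem:shortcuts}, because the edges from $y$ to $Y\cap B_{r+1}(u)$ are shortcuts.

Take $i=k-2$ and $r=k-1$, and choose $Z\subset B_{k-1}(u)$ of size $2b$. By \eqref{eq:two}, at least $(1-4\eps)b|Y|-o(bn)$ edges between $Z$ and $Y\setminus B_k(u)$ are claimed. Since $N[Z]\subset B_k(u)$, they are counted by $\partial(Z)$. Lemma~\ref{lem:expand} gives
\[
|B_k(u)|\ge(1-10\eps)|Y|-o(n).
\]
The sets $Y$ and $B_k(u)$ share $o(n)$ vertices, so $(2-10\eps)|Y|\le n+o(n)$. This proves the first assertion.

Suppose now that $y\in B_{k-3}(v)$. We have just seen that $S=B_k(u)$ has at least $\eps n/2$ vertices. By \eqref{eq:two} with $i=k-3$ and $r=k$, at least $|Y|/3$ vertices lie outside $N[S]$ and have fewer than $2b$ free edges to $S$. Thus $\partial(S)=\Omega(n^2)$. Lemma~\ref{lem:expand} now gives $n\ge\Omega(nD)-\kappa n$, which is false.
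\end{proof}

\begin{lemma}\label{lem:oddwin}
With high probability there is no bad pair.
\end{lemma}

\begin{proof}
We first show that, whenever $|B_{k-1}(v)|<2b$, there is a vertex $y$ of one of two kinds:
\begin{enumerate}[(a)]
\item $y\in B_{k-3}(v)$ and $\deg(y)<(1-3\eps)n$;
\item $y\in B_{k-2}(v)$ and $\deg(y)<(1/2-4\eps)n$.
\end{enumerate}
Let $j\le k-2$, and suppose that all degrees in $B_j(v)$ are at least $\alpha n$, where $\alpha\ge1/3$. Then $\partial(B_j(v))\ge(\alpha n-2b)|B_j(v)|$, so Lemma~\ref{lem:expand} gives
\[
|B_{j+1}(v)|\ge(1-7\eps)\alpha D\,|B_j(v)|.
\]
If no vertex of either kind existed, we would obtain $|B_{k-1}(v)|\ge\frac12((1-15\eps)D)^{k-1}$. By \eqref{eq:odd} this is at least $2b$, a contradiction. In particular, at the end of the game every ball of radius $k-1$ has at least $2b$ vertices.

Assume the conclusion of Lemma~\ref{lem:oddblock} and let $\{u,v\}$ be bad. Consider the first move after which one of the two balls of radius $k-1$, say $B_{k-1}(u)$, has at least $2b$ vertices. Just before this move there is a vertex $y$ as in (a) or (b).

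The rest of the current cycle adds $o(n)$ to $\deg(y)$. By Lemma~\ref{lem:schedule}, the following cycles add at most $\kappa b=o(n)$ in total, as long as $y$ is open and not selected. So $y$ stays open until it is selected, and it must be selected before the game can end. At the start of the resulting block, either $y\in B_{k-3}(v)$ or $|Y|\ge(1/2+4\eps-o(1))n$. Both contradict Lemma~\ref{lem:oddblock}.
\end{proof}

\section{The cost of blocking}\label{sec:even}

We turn to the sharp lower bound. In this section $d=2k$ is fixed, and implicit constants may also depend on $k$. Fix $\theta\in(1/2,1)$ and let $b=\lfloor\theta^{-1/k}n^{1-1/k}\rfloor$. Then $D^{k-1}\ge\theta b$ and $D^k=\Theta(n)$. Choose $\eps$ so small that
\begin{equation}\label{eq:eps}
2\theta(1-13\eps)^{k-1}>(1+14\eps)^2.
\end{equation}
Put
\[
\omega:=\exp\sqrt{\log n}\qquad\text{and}\qquad\Delta:=\lfloor D/\omega^{2k+3}\rfloor.
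\]
Note that $\omega=n^{o(1)}$ and that $\omega$ exceeds every fixed power of $\log n$.

A vertex is \emph{heavy} in a cycle if its degree at the start of the cycle is at least $n/\omega$, and \emph{light} otherwise. Every claimed edge gives charge $\eps$ to each endpoint. If exactly one endpoint is heavy, that endpoint receives an additional charge $1$. Let $s_t$ be the number of edges with two light ends that are claimed in cycle $t$. The total charge in that cycle satisfies
\begin{equation}\label{eq:charge}
0\le c_t\le(1+7\eps)Lb-s_t.
\end{equation}

Maker selects $y_t$ by Lemma~\ref{lem:schedule}. Cycle $t$ consists of a \emph{main block} of length $L$ with center $y_t$, and a \emph{side block} of length $\ell$ whose center is the vertex congruent to $t$ modulo $n$. If that vertex is closed, the side block is replaced by arbitrary moves, which do not count as arcs. The target set of a block consists of the light vertices joined to its center by a free edge. An arc is \emph{late} if its tail is heavy when it is claimed.

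A \emph{sweep} consists of $n$ consecutive cycles. Maker plays $\Delta+1$ sweeps, after which her ordinary moves are arbitrary. All positions considered below occur during these sweeps. In total $O(Ln^2/\omega^{2k+3})$ edges are claimed in them, so
\begin{equation}\label{eq:heavy}
\text{at most } n/\omega^{2k+1}\text{ vertices are heavy.}
\end{equation}
Hence open vertices exist, all target sets have at least $\eps n$ elements, and the strategy is well defined. Also, a light vertex is joined by free edges to all but at most $2n/\omega$ vertices.

The plan is to reverse the computation in Stage II of Lemma~\ref{lem:breaker}. The edges that Breaker must claim in answer to a block have two light ends, so by \eqref{eq:charge} they reduce the charge. On the other hand, we will see that he needs a large total charge to keep a pair bad. We start with two lemmas on the arcs.

\begin{lemma}\label{lem:degrees}
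At every moment the following statements hold.
\begin{enumerate}[(a)]
\item Every vertex $y$ is the tail of at least $\eps\deg(y)/(2b)-2\kappa$ arcs.
\item If $y$ is closed, then the sum of $c_t$ over the cycles in which $y$ was heavy and selected is at least $(1-4\eps)n$. The main blocks of these cycles contain at least $(1-11\eps)D$ arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:charge}, $c_t$ is at most $(1+7\eps)b$ times the number of arcs in the main block of cycle $t$.

For (a), consider the completed cycles in which $y$ was open. They account for at least $(1-2\eps)\deg(y)-2Lb$ claimed edges at $y$, and each of these gives $y$ a charge of at least $\eps$. Now apply Lemma~\ref{lem:schedule}.

For (b), consider the interval of cycles in which $y$ was heavy and open. In it at least $(1-2\eps-o(1))n$ edges at $y$ were claimed. By \eqref{eq:heavy}, all but $o(n)$ of them had a light other end, and so gave $y$ a charge of at least $1$. By Lemma~\ref{lem:schedule} the sum in question is at least $(1-2\eps-o(1))n/(1+\eps)\ge(1-4\eps)n$. Dividing by $(1+7\eps)b$ gives the number of arcs.
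\end{proof}

\begin{lemma}\label{lem:arcs}
With high probability the following statements hold at every moment.
\begin{enumerate}[(a)]
\item Every vertex is the head of $O(L\Delta)$ arcs.
\item Let $S\subset V$ and $N\le n/\omega$. If at least $N$ arcs have their tail in $S$, then these arcs have at least $(1-\eps)N-\ell|S|$ distinct heads. The same holds with late arcs in place of arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(L\Delta n)$ arcs, and each has a prescribed head with conditional probability at most $2/(\eps n)$. So (a) follows from Chernoff's inequality and a union bound.

For (b), fix $S\ne\emptyset$ and an integer $N\le\lceil n/\omega\rceil$. The tail of an arc, and whether the arc is late, are known before its head is drawn. Each of the first $N$ arcs under consideration therefore repeats the head of an earlier one with conditional probability at most $2/(\eps\omega)$. The probability of at least $h=\lceil\eps N+\ell|S|\rceil$ repetitions is at most
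\[
\binom Nh\Big(\frac2{\eps\omega}\Big)^h\le\Big(\frac{2e}{\eps^2\omega}\Big)^h\le e^{-\ell|S|}.
\]
The sum of these bounds over all $S$ and $N$ is $o(1)$.
\end{proof}

From now on we assume the conclusions of Lemma~\ref{lem:arcs}. Write $N^+(Z)$ for the set of heads of the arcs with tail in $Z$. For $j\in\{1,3\}$ and every $Z\subset V$ we have
\begin{equation}\label{eq:spread}
\big|\{z\in Z:\deg(z)\ge n/\omega^j\}\big|\ge\eps b
\quad\Longrightarrow\quad
|N^+(Z)|\ge n/\omega^{j+1}.
\end{equation}
Indeed, by Lemma~\ref{lem:degrees}(a), any $\lceil\eps b\rceil$ such vertices are the tails of at least $\eps^2n/(3\omega^j)$ arcs. By Lemma~\ref{lem:arcs}(b) these arcs have $\Omega(n/\omega^j)$ distinct heads.

\begin{lemma}\label{lem:sweep}
With high probability, if $\{u,v\}$ is bad, then no block of the last sweep starts with its center in $B_{k-2}(v)$.
\end{lemma}

\begin{proof}
Consider the start of a block in the last sweep. Call a vertex $w$ \emph{good} for $u$ if there are at least $\Delta^k/4$ free edges $xz$ with $\dist(w,x)+\dist(z,u)\le k$. We show that all but $o(n)$ vertices are good for $u$.

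Every vertex is the tail of at least $8\Delta$ arcs. For an open vertex these come from the side blocks, and for a closed vertex from Lemma~\ref{lem:degrees}(b). Put $Q=\lfloor D/\omega^2\rfloor\ge\Delta$. By Lemma~\ref{lem:degrees}(a), every heavy vertex is the tail of at least $8Q$ arcs. Let $R\in\{\Delta,Q\}$ and $1\le j\le k$, and let $S$ consist of $R^{j-1}$ vertices, each the tail of at least $8R$ arcs. Since $8R^j\le n/\omega$, Lemma~\ref{lem:arcs}(b) gives
\begin{equation}\label{eq:step}
|N^+(S)|\ge2R^j.
\end{equation}

For some $0\le j\le k$, the ball $B_j(u)$ contains a set $Z$ of $Q^j$ light vertices. Otherwise $u$ is heavy, and induction with \eqref{eq:step} shows that $B_j(u)$ contains $Q^j$ heavy vertices for every $j\le k$. As $Q^k=\Theta(n/\omega^{2k})$, this contradicts \eqref{eq:heavy}.

Put $i=k-j$. By \eqref{eq:step}, for every $w$ there is a set $\Gamma(w)$ of $\Delta^i$ vertices that are reached from $w$ by directed walks of length $i$. By Lemma~\ref{lem:arcs}(a), each vertex belongs to $O((L\Delta)^i)$ of these sets. Hence the number of triples $(w,x,z)$ with $x\in\Gamma(w)$ and $z\in Z$, for which $xz$ is not a free edge, is
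\[
O\big((L\Delta)^i|Z|\,n/\omega\big)=o\big(n\Delta^i|Z|\big).
\]
So for all but $o(n)$ vertices $w$, at least half of the pairs in $\Gamma(w)\times Z$ are free edges. Each edge arises at most twice and $\Delta^i|Z|\ge\Delta^k$, so these vertices are good.

Assume \eqref{eq:sample} for the indicator of the good vertices, for every $u$. Then some head of the block is good for $u$. If the center lies in $B_{k-2}(v)$, this head lies in $B_{k-1}(v)$ after the block. The pair $\{u,v\}$ then has at least $\Delta^k/4-2Lb=n^{1-o(1)}$ shortcuts. By Lemma~\ref{lem:shortcuts} it is not bad.
\end{proof}

Let $\Lambda_r(u)$ denote the set of light vertices in $B_r(u)$.

\begin{lemma}\label{lem:light}
With high probability the following holds for every bad pair $\{u,v\}$ and $i\in\{k-2,k-1\}$. Suppose that a block of length $m$ starts with its center in $B_i(v)$, and let $Z=\Lambda_{2k-2-i}(u)$ at that moment. Then $|Z|\le(1+5\eps)b$, and at least $m(|Z|-3\eps b)$ edges with two light ends are claimed during the block.
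\end{lemma}

\begin{proof}
We may assume $Z\ne\emptyset$. Let $\varphi$ be as in Lemma~\ref{lem:block}. Since the vertices of $Z$ are light, the average of $\varphi/|Z|$ over the target set is $1-o(1)$. Assume \eqref{eq:sample} for these functions, for all $u$ and $i$. Then $\sum_j\varphi(x_j)\ge(1-\eps)m|Z|$. Lemma~\ref{lem:block} gives $(1-\eps)|Z|\le(1+3\eps)b$, which implies the first assertion. It also shows that at least $(1-\eps)m|Z|-\eps mb\ge m(|Z|-3\eps b)$ edges between the heads and $Z$ are claimed. All heads are light.
\end{proof}

\begin{lemma}\label{lem:evenwin}
With high probability there is no bad pair.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:arcs}--\ref{lem:light}, and suppose that $\{u,v\}$ is bad. Put $a=(1+14\eps)b$.

\emph{Step 1: the total charge near the pair is large.} Let $y$ belong to $B_{k-2}(u)\cup B_{k-2}(v)$ at the start of the last sweep. By Lemma~\ref{lem:sweep}, it is not the center of any block in that sweep. So it is closed when the turn of its side block comes. Thus Lemma~\ref{lem:degrees}(b) applies to $y$, and all the cycles mentioned there precede the last sweep. In particular, $y$ is the tail of at least $(1-11\eps)D$ late arcs at the start of the last sweep.

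By Lemma~\ref{lem:arcs}(b) and induction on $j\le k-2$, at that time at least $((1-13\eps)D)^j$ vertices are reached from $u$ by directed walks of $j$ late arcs. For $j=k-2$, choose a set $A_u$ of exactly $\lceil((1-13\eps)D)^{k-2}\rceil$ such vertices. Define $A_v$ in the same way. The two sets are disjoint because the pair is bad.

A late arc has a heavy tail and a light head, and heavy vertices stay heavy. So the arcs of a directed walk of late arcs are claimed in their order along the walk, and all of them are claimed before the last vertex becomes heavy. It follows that
\begin{equation}\label{eq:order}
\text{at every moment, the heavy vertices of $A_u$ lie in $B_{k-2}(u)$,}
\end{equation}
and likewise for $v$.

Let $T_u$ be the set of cycles in which $y_t$ is a heavy vertex of $A_u$, and define $T_v$ similarly. All these cycles precede the last sweep. Lemma~\ref{lem:degrees}(b), the bound $D^{k-1}\ge\theta b$ and \eqref{eq:eps} give
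\begin{equation}\label{eq:total}
\sum_{t\in T_u\cup T_v}c_t\ge2\theta(1-13\eps)^{k-1}b^2>a^2
\qquad\text{and}\qquad
L|T_u|,\ L|T_v|\ge b/2.
\end{equation}

\emph{Step 2: blocking reduces the charge.} Let $p_t$ be $L$ times the number of cycles of $T_u$ before cycle $t$, and define $q_t$ from $T_v$ in the same way. Let $H_u$ and $H_v$ be the current sets of heads of late arcs with tail in $A_u$ and $A_v$, respectively. By \eqref{eq:order}, we always have $H_u\subset B_{k-1}(u)$ and $H_v\subset B_{k-1}(v)$. Since $\ell|A_v|=o(b)$, Lemma~\ref{lem:arcs}(b) shows that once $N$ late arcs have left $A_v$,
\begin{equation}\label{eq:heads}
|H_v|\ge\min(N,2b)-3\eps b.
\end{equation}
The same holds for $u$.

Consider the start of a cycle $t\in T_u$. By \eqref{eq:order} and Lemma~\ref{lem:light} we have $|\Lambda_k(v)|\le(1+5\eps)b$. Together with \eqref{eq:heavy} this gives
\begin{equation}\label{eq:small}
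|B_k(v)|<n/\omega^4.
\end{equation}
By \eqref{eq:spread} with $j=1$, fewer than $\eps b$ vertices of $B_{k-1}(v)$ are heavy. Therefore
\[
\min(q_t,2b)-4\eps b\le|\Lambda_k(v)|\le(1+5\eps)b.
\]
In particular $q_t<2b$, and Lemma~\ref{lem:light} gives $s_t\ge L(q_t-7\eps b)$. By \eqref{eq:charge} and symmetry,
\begin{equation}\label{eq:rate}
c_t\le L(a-q_t)\ \text{ for }t\in T_u,
\qquad
c_t\le L(a-p_t)\ \text{ for }t\in T_v.
\end{equation}
In both cases the right side is exactly the decrease of $(a-p_t)(a-q_t)$ in cycle $t$. With $p=L|T_u|$ and $q=L|T_v|$, summation and \eqref{eq:total} yield
\[
a^2-(a-p)(a-q)\ge\sum_{t\in T_u\cup T_v}c_t>a^2.
\]
So one of $p,q$ exceeds $a$. By symmetry we assume that $p>a$.

\emph{Step 3: one more block joins the pair.} Let $t$ be the last cycle of $T_u\cup T_v$. If $t\in T_v$, then $p_t=p$ and \eqref{eq:rate} gives $c_t<0$, which is impossible. Hence $t\in T_u$ and $q_t=q\ge b/2$. Let $Z$ be the set $H_v$ at the start of cycle $t$. By \eqref{eq:heads} and \eqref{eq:small}, at that moment
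\[
|Z|\ge b/3\qquad\text{and}\qquad|N^+(Z)|<n/\omega^4.
\]
Also $y_t\notin Z$, because the pair is bad.

By Step 2, some vertex of $Z$ is light in cycle $t$. This vertex is the center of a later block: either it receives its side block in the last sweep, or it is closed by then and Lemma~\ref{lem:degrees}(b) applies. Consider the start of the first block with center in $Z$ after the main block of cycle $t$.

The set $N^+(Z)$ has not changed so far. By \eqref{eq:spread} with $j=3$, some $z\in Z$ has degree less than $n/\omega^3$. Since $z\in B_{k-1}(v)$, all free edges from $z$ to $B_k(u)$ are shortcuts. Lemma~\ref{lem:shortcuts} gives
\[
|B_k(u)|\le n/\omega^3+O(b\log n)<n/\omega^2.
\]
By \eqref{eq:spread} with $j=1$, fewer than $\eps b$ vertices of $B_{k-1}(u)$ are heavy. At least $p$ late arcs have left $A_u$ by now, so
\[
|\Lambda_{k-1}(u)|\ge|H_u|-\eps b\ge\min(p,2b)-4\eps b\ge(1+10\eps)b.
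\]
The center of the block lies in $B_{k-1}(v)$, so this contradicts Lemma~\ref{lem:light} with $i=k-1$.
\end{proof}

It remains to put the bounds together.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
All upper bounds follow from Theorem~\ref{thm:upper}. Lemma~\ref{lem:oddwin} gives the lower bound in (ii), since $\eps$ can be arbitrarily small. A graph of diameter at most $2k-1$ has diameter at most $2k$, so $b_{2k}(n)\ge b_{2k-1}(n)$. The lower bound in (ii) therefore holds for even $d$ as well, and (iii) follows.

For (i), fix $\delta>0$ and choose $k_0$ with $8^{-1/k_0}>1-\delta/2$. We need $b_{2k}(n)\ge(1-\delta)2^{1/k}n^{1-1/k}$ for large $n$. For $k>k_0$ this follows from the previous paragraph. For each of the finitely many $k\le k_0$ it follows from Lemma~\ref{lem:evenwin}, with $\theta$ close enough to $1/2$.
\end{proof}

\end{document}
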